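\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact criterion for chaotic cyclotron and Hall motion with Rashba coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semiclassical motion of a particle with Rashba spin-orbit coupling (SOC) in uniform crossed fields is chaotic if and only if the in-plane Zeeman field does not cancel the Rashba field of the Hall drift. When the two cancel, the motion is integrable. Otherwise there are Smale horseshoes and positive topological entropy at arbitrarily high energies. This holds for all nonzero SOC constants and magnetic fields and for any out-of-plane Zeeman splitting, with no coupling assumed small. The chaos originates from resonances between spin precession and cyclotron rotation, which are controlled by a turning point in complex time. Near that point the return map tends to the semistandard map, and Liouville's theorem forces the separatrices to split. The result also covers the classical driven Jaynes--Cummings model at every nonzero drive.
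\end{abstract}

\maketitle

\section{Introduction}

A spin coupled to the orbital motion can turn a solvable mechanical problem into a chaotic one. This has been seen in simulations of trapped atoms \cite{Larson} and of the two-dimensional Kepler problem \cite{Kepler}. Kirichenko, Stephanovich, and Sherman \cite{KSS} found it in a still simpler setting, the cyclotron and Hall motion with Rashba coupling and Zeeman splitting. From computed trajectories and Lyapunov exponents they concluded that an in-plane Zeeman field or an electric field can trigger chaos, while a strong Zeeman field restores regular motion. Such calculations sample particular parameters and initial conditions. They leave open which fields admit chaotic trajectories at all.

The same equations describe a cavity mode coupled to two-level atoms under a monochromatic drive, where chaos was reported by Alekseev and Berman \cite{AB}. The closest rigorous results known to us are those of Holm, Kova\v{c}i\v{c}, and Sundaram \cite{HKS,HK}. They obtained horseshoes by the Melnikov method, which requires a weak drive and a homoclinic orbit of the undriven system. The absence of a meromorphic integral has been proved for the related models with counter-rotating terms \cite{MS}.

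Here we settle the question for all values of the parameters. We show that the in-plane Zeeman field and the electric field act only through one combination, and that chaos exists exactly when this combination is nonzero. The only large quantity in the proof is the energy, which we are free to choose.

Two ideas of the proof are borrowed. The continuation of separatrices to a complex region governed by the semistandard map is due to Lazutkin \cite{Lazutkin} and Gelfreich \cite{Gelfreich} (see \cite{BGM} for recent extensions). The use of Liouville's theorem to exclude coinciding separatrices of an entire map is due to Ushiki \cite{Ushiki} (see also \cite{Oliveira}). Complex-time methods have also recently given horseshoes for all masses and eccentricities in the elliptic restricted three-body problem \cite{HuWu}. In our problem the return map is not given explicitly, and the resonance itself lies beyond all orders of adiabatic theory. The main new step is to construct exact canonical variables in which this map can be controlled.

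\section{Reduced equations of motion}

We use the equations of Ref.~\cite{KSS}, with $\hbar=m=e=c=1$, SOC constant $\alpha\ne0$, cyclotron frequency $\omega_c\neq0$, potential energy $Ey$, and Zeeman field $(\Delta_x,\Delta_y,\Delta_z)$. For the unit spin vector $\bm\sigma$ and $s=\sigma_x+i\sigma_y$ they read
\begin{equation}\label{orig}
\dot x+i\dot y=p_x+ip_y-i\alpha s,\qquad
\dot p_x+i\dot p_y=-i\omega_c(\dot x+i\dot y)-iE,\qquad
\dot{\bm\sigma}=\omega_c\,\bm\Omega\times\bm\sigma,
\end{equation}
where $\omega_c\bm\Omega=(\Delta_x-2\alpha p_y,\ \Delta_y+2\alpha p_x,\ \Delta_z)$. We introduce $W=\Omega_x+i\Omega_y$, the Hall velocity $v_H=-E/\omega_c$, and
\begin{equation}\label{par}
g=\frac{2\alpha^2}{\omega_c},\qquad \delta=\frac{\Delta_z}{\omega_c},\qquad
D=\frac{\Delta_x+i(\Delta_y+2\alpha v_H)}{\omega_c}.
\end{equation}
With time measured in units of $1/\omega_c$, Eqs.~\eqref{orig} give the closed system
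\begin{equation}\label{red}
\dot W=-i(W-D+gs),\qquad \dot s=i(\delta s-\sigma_zW),\qquad \dot\sigma_z=\im(\overline Ws).
\end{equation}
This is the classical driven Jaynes--Cummings model. It conserves
\begin{equation}
\mathcal H=|W-D|^2+2g\,\bm\Omega\cdot\bm\sigma ,
\end{equation}
which is proportional to the energy in the drifting frame and has compact level sets. On high levels we write $\mathcal H=R^2$, so that $R$ is essentially the number of spin precessions per cyclotron turn. Our result is the following.

\medskip\noindent\textbf{Criterion.} \emph{Let $g\neq0$ and let $\delta$ be arbitrary.}

\emph{(a) If $D=0$, the system \eqref{red} is integrable and has zero topological entropy on every level.}

\emph{(b) If $D\ne0$ and $0<\kappa<2|g|$, there is $R_0$ such that every level with $R\ge R_0$ and $\operatorname{dist}(R,\mathbb Z)\le\kappa$ has positive topological entropy and contains a Smale horseshoe. For $|g|>1/4$ this includes all sufficiently high levels. Every real-analytic integral of motion is functionally dependent on $\mathcal H$.}
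\medskip

Part (a) is the familiar integrable case. For $D=0$ the quantity $\mathcal L=|W|^2-2g\sigma_z$ is conserved, and
\begin{equation}
\dot\sigma_z^2=(\mathcal L+2g\sigma_z)(1-\sigma_z^2)-\Big[\frac{\mathcal H-\mathcal L}{2g}-(1+\delta)\sigma_z\Big]^2 .
\end{equation}
Up to rotations about the $z$ axis, the motion is therefore periodic or tends to rest, and the rotation angle follows by quadrature. All recurrent orbits are quasiperiodic, so the entropy vanishes by the variational principle.

The next two sections prove (b). A rotation about the $z$ axis makes $D=d>0$, and the substitution $\bm\sigma\to-\bm\sigma$ allows us to take $g>0$. If (b) failed, it would fail along a sequence $R\to\infty$ on which
\begin{equation}
(R-n)/2g\to I_0\in(-1,1),
\end{equation}
where $n$ is the integer nearest to $R$. We show that the entropy is positive for all large $R$ in any such sequence. All limits below refer to this sequence, and $C$ denotes various constants independent of $R$.

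\section{Cyclotron return map in complex time}

\emph{Adiabatic variables.} We put $W-d=\rho e^{-i\theta}$ and use the rotating spin components $S_\pm=X\pm iY=(\sigma_x\pm i\sigma_y)e^{\pm i\theta}$ and $Z=\sigma_z$. Since $\dot\theta=1+gX/\rho$, a high level is a product $S^2\times S^1$ on which $\theta$ can serve as time. The vector $(X,Y,Z)$ then precesses about $\nabla K$, where $K=Z+(R^2-\rho^2)/2g$ and $\rho$ is found from $\mathcal H=R^2$. Setting $\rho=R+\nu$ and
\begin{equation}
a_\pm=1+\frac dRe^{\mp i\theta},\qquad N=\frac{a_+S_++a_-S_-}{2},
\end{equation}
we have exactly
\begin{equation}\label{K}
K=RN+(1+\delta)Z+\nu X,\qquad
\nu\Big(1+\frac{gX}{R}+\frac{\nu}{2R}\Big)=-g\Big(N+\frac{\delta Z}{R}\Big).
\end{equation}
The return map $\theta=0\to2\pi$ is an analytic area-preserving diffeomorphism of the sphere.

We continue these equations to complex spins and to the strip $|\im\theta|\le L\equiv\ln(R/d)$. There the function
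\begin{equation}
r^2=a_+a_-=1+(d/R)^2+2(d/R)\cos\theta
\end{equation}
has nonnegative real part, so we can take $|\arg r|\le\pi/4$. Its only zeros, modulo $2\pi$, are the simple turning points $\theta_*=\pi+iL$ and $\overline{\theta_*}$. Away from them we rotate the spin about the $z$ axis:
\begin{equation}
J=\frac Nr,\qquad J_\perp=\frac{a_+S_+-a_-S_-}{2ir},\qquad u_\pm=J_\perp\pm iZ,\qquad J^2+u_+u_-=1 .
\end{equation}
The $\theta$ dependence of this rotation adds a multiple of $Z$ to $K$. Also $NX=bJ^2+\frac i2(a_--a_+)JJ_\perp$, where $b=1+(d/R)\cos\theta$. Hence, for bounded spins and $|r|$ bounded below,
\begin{equation}\label{K0}
K=K_0+K_1+O(1/R),\qquad K_0=RrJ-gbJ^2,\qquad K_1=c_+u_++c_-u_- ,
\end{equation}
where $c_\pm(\theta,J)$ are bounded and affine in $J$. The flow of $K_0$ conserves $J$ and evolves $u_\pm$ as $e^{\pm i\Phi}$, with
\begin{equation}
\Phi(\theta,J)=R\tau(\theta)-2gJ\int_0^\theta b\,d\theta',\qquad \tau(\theta)=\int_0^\theta r\,d\theta' .
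\end{equation}
Over one turn $\Phi$ increases by $2\pi R-4\pi gJ+O(1/R)$. This equals $2\pi n$ near $J=I_0$, which is the resonance we study. Its strength is set by
\begin{equation}
\varepsilon=e^{-R\mu},\qquad \mu=\im\tau(\theta_*)=\int_0^Lr(\pi+i\ell)\,d\ell=L+O(1).
\end{equation}
Thus $\varepsilon$ is smaller than any power of $1/R$.

\emph{One turn at complex height.} The complex spin stays bounded along contours on which $\im\tau$ is constant. On the upper edge of the strip, $\im r$ has the sign of $-\sin\re\theta$, so $\im\tau$ is minimal there at $\theta_*$. Since $|\arg r|\le\pi/4$, each curve $\im\tau={\rm const}\in[0,\mu]$ is a periodic graph over $\re\theta$, of slope at most one, inside the strip.

Let $\mathcal C_\ell$ be the part of such a curve from $i\ell$ to $i\ell+2\pi$, and let $\theta_\ell$ be its point with $\re\theta=\pi$. Here $0\le\ell\le\ell_*$, and $\mathcal C_{\ell_*}$ passes through $\theta_*$. We define the depth of the contour by
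\begin{equation}
Q=R[\mu-\im\tau(i\ell)] .
\end{equation}
Since $r\ge1$ on the imaginary axis, $Q\ge R(\ell_*-\ell)$. We claim that the evolution along $\mathcal C_\ell$ is
\begin{equation}\label{turn}
\mathsf P_\ell=\mathsf T''\circ\mathsf M\circ\mathsf T'+o(1),\qquad
\mathsf M(J,u_+,u_-)=\big(J-e^{-Q}u_+,\ u_+,\ u_-+2e^{-Q}J-e^{-2Q}u_+\big),
\end{equation}
uniformly in $\ell$ and on bounded sets of spins. Here $\mathsf T'$ and $\mathsf T''$ are the flows of $K_0$ from $i\ell$ to $\theta_\ell$ and from $\theta_\ell$ to $i\ell+2\pi$.

To prove this, fix a small $\beta$ and consider first the parts of $\mathcal C_\ell$ with $|\tau-\tau(\theta_*)|\ge\beta$. There $|r|$ is bounded below. The canonical transformation generated by $i(c_+u_+-c_-u_-)/Rr$, taken with the appropriate sign, is $O(1/R)$ close to the identity and reduces \eqref{K0} to $K_0+O(1/R)$. The factors $e^{\pm iR\tau}$ have constant modulus along the contour. Gronwall's inequality therefore shows that the evolution on these parts is that of $K_0$ up to $O(1/R)$. If they cover the whole contour, then $Q\ge\beta R$ and \eqref{turn} follows.

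The remaining arc has length $O(\beta^{2/3})$. On it we use the Langer variable \cite{Olver} $\zeta(\theta)$, defined by
\begin{equation}
\xi\equiv R[\tau-\tau(\theta_*)]=\tfrac23R\zeta^{3/2},\qquad -\pi\le\arg\xi\le0 .
\end{equation}
It is conformal in a fixed disk about $\theta_*$, uniformly in $R$. The arc lies on the line $\im\xi=-Q$, and $\xi(\theta_\ell)=-iQ$. Put $\hat S_+=a_+S_+/(\zeta\zeta_\theta)$ and $\hat S_-=a_-S_-/\zeta_\theta$. This is a regular complex rotation because $r^2=\zeta\zeta_\theta^2$. With $\zeta$ as time, \eqref{K} becomes
\begin{equation}\label{airy}
\tfrac R2(\zeta\hat S_++\hat S_-)+K_2,\qquad K_2=O(1)\,Z+\nu X/\zeta_\theta .
\end{equation}
Without $K_2$ the equations are linear. They are solved by
\begin{equation}
\hat S_+=f_af_b,\qquad Z=\frac iR(f_af_b)',\qquad \hat S_-=\frac4{R^2}f_a'f_b' ,
\end{equation}
where $f_a,f_b$ are any two solutions of the Airy equation $f''+R^2\zeta f/4=0$.

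We take $f_\pm\propto\zeta^{1/2}H^{(1,2)}_{1/3}(\xi/2)$, normalized by $f_\pm\sim\zeta^{-1/4}e^{\pm i\xi/2}$ for $\re\xi\ge0$, $|\xi|\to\infty$. By the connection formula for Hankel functions \cite{Olver}, for $\re\xi\le0$ the same asymptotics belong to $f_++if_-$ and $f_-$. Where these asymptotics apply, the three products give, to leading order,
\begin{equation}\label{prod}
(J,u_+,u_-)=(0,-2ie^{i\xi},0),\quad(1,0,0),\quad(0,0,-2ie^{-i\xi})
\qquad\text{for}\quad f_+^2,\ f_+f_-,\ f_-^2 .
\end{equation}
At the left end of the arc, \eqref{prod} holds with $f_++if_-$ in place of $f_+$. Expanding
\[
(f_++if_-)^2=f_+^2+2if_+f_--f_-^2,\qquad (f_++if_-)f_-=f_+f_-+if_-^2,
\]
and referring $u_\pm$ to the point $\xi=-iQ$, we obtain the map $\mathsf M$. The error is $O(1/\beta R)$.

It remains to bound the effect of $K_2$. Let $\zeta_0=|\zeta|+R^{-2/3}$. On the arc, $e^{\mp Q/2}f_\pm=O(\zeta_0^{-1/4})$, and their derivatives are $O(R\zeta_0^{1/4})$. Expand the spin in the three products of these normalized functions. For bounded coefficients,
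\[
X=O(\zeta_0^{-1/2})=O(R^{1/3}),\qquad Z=O(1),\qquad N=O(\zeta_0^{1/2}).
\]
Then \eqref{K} gives $\nu=O(\zeta_0^{1/2})$, so $K_2$ is a bounded holomorphic function of the coefficients. The linear evolution is a complex rotation, so the coefficients move under the Hamiltonian $K_2$ with a Poisson bracket independent of $R$ and $Q$. By Cauchy's estimate they change by $O(\beta^{2/3})$ along the arc. The $J$-dependent part of $\Phi$ on the arc is of the same order. Letting first $R\to\infty$ and then $\beta\to0$ proves \eqref{turn}.

\emph{Exact canonical variables.} The error in \eqref{turn} is far larger than $\varepsilon$. To extract exponentially small information from it, we need variables that connect the different heights $\ell$ exactly.

Write $u_\pm=\sqrt{1-J^2}\,e^{\pm i\phi}$, so that $d\phi/d\theta=\partial_JK$ and $dJ/d\theta=-\partial_\phi K$. Choose $\varrho<1/(8\pi g)$ such that the disk $|J-I_0|\le4\varrho$ avoids $\pm1$. On the segment $\theta=i\ell$, $|\ell|\le L$, we seek a solution of the Hamilton--Jacobi equation in the form $I\phi-\int_0^\theta K_0(\theta',I)\,d\theta'+A(\ell,I,\phi)$, with $A$ periodic in $\phi$. With $a=\partial_\phi A$ and $\omega=Rr-2gbI$, the equation is
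\begin{equation}
(-i\partial_\ell+\omega\partial_\phi)A=\mathcal N(a)\equiv gba^2-(K-K_0)(i\ell,I+a,\phi).
\end{equation}
We solve it for the Fourier components in $\phi$:
\begin{equation}\label{Ak}
A_k(\ell)=i\int_{L\operatorname{sgn}k}^{\ell}\exp\Big(k\int_{\ell'}^{\ell}\omega\Big)\mathcal N_k(\ell')\,d\ell',\qquad \operatorname{sgn}0=0 .
\end{equation}
Since $\re\omega\ge R/2$, we have $|kA_k|\le(2/R)\sup|\mathcal N_k|$.

Use the submultiplicative norm $\|a\|=\sum_ke^{4|k|}\sup|a_k|$, with the supremum over $|\ell|\le L$ and $|I-I_0|\le3\varrho$. The function $K-K_0$ is holomorphic and bounded for $|J-I_0|\le4\varrho$, $|\im\phi|\le5$. Hence $\mathcal N$ is bounded and Lipschitz on the ball $\|a\|\le\varrho/2$, and \eqref{Ak} defines a contraction with fixed point $\|a\|=O(1/R)$. Since $K_1$ has zero mean in $\phi$, we get $\mathcal N_0=O(1/R)$ and $A=O(L/R)$. By uniqueness, $A$ is real at $\ell=0$ for real $I,\phi$.

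By Jacobi's theorem, the relations
\begin{equation}\label{Ipsi}
J=I+\partial_\phi A,\qquad \psi=\phi-\Phi(i\ell,I)+\partial_IA
\end{equation}
define canonical variables $(I,\psi)$ that are \emph{exactly} constant along the evolution in $\ell$. They are valid for $|I-I_0|\le2\varrho$ and $|\im\phi|\le3$. We also introduce the shifted angle
\begin{equation}
\chi=\psi+\Lambda(I),\qquad \Lambda(I)=\Phi(\theta_*,I)-\tfrac i2\ln(1-I^2),
\end{equation}
for which $\im\Lambda=R\mu+O(L)$ and $\Lambda'=O(L)$.

For a large fixed $M$ we now continue the return map $F:(I,\psi)\mapsto(I_1,\psi_1)$ to the long annulus
\begin{equation}
\mathcal D=\big\{|I-I_0|<\varrho,\quad \im[\psi+\Lambda(I)]>M,\quad \im[\overline\psi+\Lambda(\overline I)]>M\big\}.
\end{equation}
The function $\im[\psi+\Phi(i\ell,I)]$ increases with $\ell$. For $0\le\ell\le\ell_*$ it equals $\im\chi-Q+O(1+Q/R)$, and negative $\ell$ are treated by complex conjugation. For each point of $\mathcal D$ it therefore has modulus less than one on a nonempty interval of heights inside $(-\ell_*,\ell_*)$. At such a height $\ell\geq0$ we have $Q\ge M/2$. By \eqref{turn}, the map $\mathsf P_\ell$ then changes $J$ by $O(e^{-M/2})$ and keeps the point in the range of \eqref{Ipsi}.

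We define $F$ as $\mathsf P_\ell$ expressed in the variables $(I,\psi)$. This does not depend on the choice of $\ell$, since a small deformation of the contour does not change the analytic continuation of a solution and $(I,\psi)$ are constant on the vertical pieces. Thus $F$ is holomorphic and canonical on $\mathcal D$, and for real $(I,\psi)$ it is the physical return map.

We drop the integer rotation $2\pi n$ from $\psi_1$. Equations \eqref{turn} and \eqref{Ipsi} give $I_1-I=O(1)$ and $\chi_1-\chi=O(L)$ throughout $\mathcal D$. For bounded $\im\chi$ the depth $Q$ is bounded, $\theta_\ell\to\theta_*$, and the value of $e^{-Q}u_+$ at $\theta_\ell$ tends to $e^{i\chi}$. Hence, locally uniformly for $\im\chi>M$,
\begin{equation}\label{limit}
I_1\to I-e^{i\chi},\qquad \chi_1\to\chi-4\pi g\,(I-e^{i\chi}-I_0).
\end{equation}

\emph{Harmonics of the return map.} Expand
\[
I_1-I=\sum_k\mathsf f_k(I)e^{ik\chi},\qquad \chi_1-\chi=\sum_k\mathsf g_k(I)e^{ik\chi}.
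\]
Computing the coefficients on the line $\im\chi=M+1$ gives $\mathsf f_k,\mathsf g_k=O(e^{(M+1)k})$ for $k\ge0$, together with
\[
\mathsf f_1\to-1,\qquad \mathsf g_0\to-4\pi g(I-I_0).
\]
Computing them at the other end of $\mathcal D$, where $\im\chi=2R\mu+O(L)$, gives $|\mathsf f_{-k}|,|\mathsf g_{-k}|\le(R^C\varepsilon^2)^k$ for $k\geq1$.

The real map preserves the areas of spherical caps. The closed form $I_1d\chi_1-I\,d\chi$ therefore has zero period on $\mathcal D$, which yields
\[
\mathsf f_0=-\sum_{k\ne0}ik\,\mathsf g_k\mathsf f_{-k}=O(R^C\varepsilon^2).
\]

Let $p(I)$ be the mean of $\psi_1-\psi$ over $\psi$. It is real for real $I$. It differs from $\mathsf g_0$ by the mean of $\Lambda(I_1)-\Lambda(I)$, which is $O(R^C\varepsilon^2)$, as one sees by evaluating it at real $\psi$. We can thus use $p$ as a coordinate, vanishing at a real point $I_*\to I_0$. For $\im\chi\ge M+2$ and $\im\psi$ bounded above, the bounds on the harmonics give
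\begin{align}
p_1-p&=B(I)e^{i\psi}+\overline{B(\overline I)}\,e^{-i\psi}+O\big(|e^{i\chi}|^2+R^C\varepsilon^2\big),\label{map1}\\
\chi_1-\chi&=p+O\big(|e^{i\chi}|+R^C\varepsilon\big),\label{map2}
\end{align}
where $B=p'(I)\,\mathsf f_1(I)\,e^{i\Lambda(I)}$ and $p'\mathsf f_1\to4\pi g\neq0$. The second term in \eqref{map1} is fixed by the reality of $F$. We define $h>0$ by $h^2=2|B(I_*)|$. Then $R^{-C}\varepsilon\le h^2\le R^C\varepsilon$ and $B(I)/B(I_*)=e^{O(L|p|)}$. Finally, we move the real origin of $\psi$ so that $B(I_*)=h^2/2i$.

\section{Chaotic cyclotron motion}

\emph{The resonance.} In the variables $\psi$ and $P=p/h$, Eqs.~\eqref{map1} and \eqref{map2} become
\begin{equation}\label{pend}
\psi_1=\psi+h[P+o(1)],\qquad P_1=P+h[\sin\psi+o(1)],
\end{equation}
uniformly on compact subsets of $\mathbb C^2$. This is an Euler scheme for the pendulum. So $F$ has a real hyperbolic fixed point tending to $(0,0)$, and its iterates $F^{\lfloor t/h\rfloor}$ converge to the complex pendulum flow. The local stable and unstable manifolds converge as well, since they depend continuously on the map $F^{\lfloor1/h\rfloor}$.

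On the pendulum separatrix $P=2\sin(\psi/2)$ one has $\tan(\psi/4)\propto e^t$. This function maps the strip $|\re\psi|<2\pi$ onto a star-shaped domain, so each point of the strip is reached from the vicinity of the saddle in finite real time. Consequently the unstable manifold of $F$ contains a backward-invariant holomorphic graph $P^u(\psi)\to2\sin(\psi/2)$ over an arbitrarily large compact part of this strip. Likewise, the stable manifold of the same saddle, placed near $\psi=2\pi$, contains a graph $P^s(\psi)\to2\sin(\psi/2)$ over an arbitrarily large compact part of $0<\re\psi<4\pi$.

We shall prove that $P^u\not\equiv P^s$ near $\psi=\pi$ for all large $R$. Suppose, on the contrary, that they coincide along a subsequence.

\emph{Continuation of the separatrices.} We follow both graphs toward the end of the annulus, using
\begin{equation}
w=-\frac2h\exp\Big\{-\frac i2\big[\psi+\Lambda(I)-\Lambda(I_*)\big]\Big\},\qquad z=w^{-2},\qquad q=\frac{pw}{2i},\qquad G=p^2+4z=\frac{4(1-q^2)}{w^2}.
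\end{equation}
Take a small $\eta>0$ and consider the region $M_1/5\le|w|\le3c/h$, $|q-1|\le1$, where $M_1$ is large and $c$ is small.

The first term in \eqref{map1} equals $-2iz[1+O(1/|w|)]$. The ratio of the second term to the first is at most $(h|w|)^4e^{O(L/|w|)}$. This is $O(c^4)$ for $|w|\ge L$ and $o(1)$ for $|w|\le L$. The remainders in \eqref{map1} and \eqref{map2}, relative to $|w|^{-2}$ and $|w|^{-1}$ respectively, are $O(1/|w|)+o(1)$. For suitable $M_1$ and $c$, and all large $R$, we thus have
\[
p_1-p=-2iz[1+O(\eta)],\qquad \chi_1-\chi=p+O(\eta/|w|).
\]
Since $w_1=we^{-i(\chi_1-\chi)/2}$, it follows that
\begin{equation}\label{wG}
w_1-w=q+O(\eta),\qquad G_1-G=O(\eta|w|^{-3}),
\end{equation}
with absolute constants. The inverse map obeys the same estimates with opposite signs.

Define
\begin{equation}
U=\{w:\ |w|-4\re w>M_1\},\qquad m(w)=|w|-2\re w ,
\end{equation}
so that $|w|/2\le m\le3|w|$ on $U$. We claim that the unstable graph extends holomorphically to all $w\in U$ with $|w|<2c/h$, with
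\begin{equation}\label{bound}
|G|\le C_1\eta/m^2,\qquad q=1+O(C_1\eta),
\end{equation}
where $C_1\ge1$ is an absolute constant.

The part $c/h\le|w|<2c/h$ of $U$ corresponds to a fixed compact subset of the strip $|\re\psi|<2\pi$. There $q=1-h^2w^2/4+o(1)$, and \eqref{bound} holds if $c$ is small. On the rest of $U$ we proceed by induction, lowering $m$ in steps of $1/2$.

For $w_1\in U$ with $|w_1|<3c/2h$, the disk $|w-w_1+1|\le1/8$ lies in $U$, and on it $m(w)\ge m(w_1)+5/8$. By induction the graph is known over this disk. By \eqref{wG} and Rouch\'e's theorem, for small $\eta$ exactly one of its points is mapped to a point over $w_1$, and this point depends holomorphically on $w_1$. Its image defines the extension, which agrees with the part already constructed because that part is invariant. At the image,
\[
|G_1|\le\frac{C_1\eta}{m(w)^2}+O\Big(\frac{\eta}{|w|^3}\Big)\le\frac{C_1\eta}{m(w_1)^2}
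\]
if $C_1$ is large enough. We fix $C_1$ first and $\eta$ afterwards, and the claim follows.

In the same way, the stable graph extends to $-U$. By our assumption the two graphs agree where the strips overlap, $0<\re\psi<2\pi$, which corresponds to $\im w>0$. By analytic continuation they agree on the whole connected set $U\cap(-U)\cap\{\im w>0,\ |w|<2c/h\}$.

Now let $R\to\infty$. By Montel's theorem, a subsequence of the graphs converges to holomorphic graphs $\Gamma_-$ over $U$ and $\Gamma_+$ over $-U$. They satisfy \eqref{bound} and its mirror image, and they coincide over the upper overlap. By \eqref{limit}, they are respectively backward and forward invariant under
\begin{equation}\label{ssm}
F_\infty:\qquad p_1=p-2iz,\qquad z_1=ze^{ip_1}.
\end{equation}
This is the semistandard map, an entire automorphism of $\mathbb C^2$.

\emph{The graphs cannot coincide.} We adapt Ushiki's argument \cite{Ushiki}. For the map \eqref{ssm}, direct expansion gives $G_1-G=O(|w|^{-4})$. Summing along backward orbits on $\Gamma_-$, where $G\to0$, we find $q=1+O(1/|w|)$. So $F_\infty^{-1}$ acts on $\Gamma_-$ as
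\[
w\mapsto T(w)=w-1+O(1/|w|),
\]
and $T'=1+O(|w|^{-2})$ on a narrower sector $|w|-8\re w>M_2$.

On that sector the Fatou coordinate \cite{Milnor} $t(w)=\lim_{k\to\infty}[T^k(w)-T^k(w_0)]$ exists, with $t'=1+O(1/|w|)$ and $t\circ T=t-1$. By Rouch\'e's theorem it has an inverse on a left half-plane. This gives a parametrization $\gamma_-(t)=(p,z)$ of a part of $\Gamma_-$ which is bounded on the half-plane and satisfies $\gamma_-(t+1)=F_\infty\gamma_-(t)$.

This relation extends $\gamma_-$ to an entire curve containing the graph over the narrower sector. The curve is an injective immersion, because it is one on the half-plane and $F_\infty$ is invertible. Similarly, $\Gamma_+$ gives an entire injective immersion $\gamma_+$ that is bounded on a right half-plane. The two curves share an open piece.

Glue the two parameter planes at all pairs of points where $\gamma_-$ and $\gamma_+$ describe the same germ of a curve. The result is a connected Riemann surface $\Sigma$. It is Hausdorff by the identity theorem, and it is noncompact because $p$ is a nonconstant holomorphic function on it. Each plane embeds in $\Sigma$, so the universal cover of $\Sigma$ is $\mathbb C$. The lift of each embedding is an injective entire function, hence affine and onto. Thus each plane fills $\Sigma$, and $\gamma_+^{-1}\circ\gamma_-$ is affine. It commutes with $t\mapsto t+1$, so it is a translation.

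It follows that $\gamma_-$ is bounded on both a left and a right half-plane. It is also bounded on the strip between them, which is reached from the left by a bounded number of applications of the entire map \eqref{ssm}. By Liouville's theorem $\gamma_-$ is constant, a contradiction. Hence $P^u\not\equiv P^s$ for all large $R$.

\emph{The horseshoe.} The real-analytic function $P^u-P^s$ must change sign near $\psi=\pi$. To see this, form a loop around the annulus from the unstable arc between the saddle and $\psi=\pi$, the vertical segment between the two graphs, and the stable arc back to the saddle. This loop and its image under $F$ differ by the boundary of the region between the graphs that is cut off by the segment and its image. By \eqref{pend}, that image is nearly vertical. If $P^u-P^s$ kept one sign, the region would have nonzero signed area. This is impossible, since the loop and its image bound spherical caps of equal area.

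The stable and unstable manifolds therefore cross topologically, and three known theorems complete the proof.
\begin{itemize}
\item A surface diffeomorphism has positive topological entropy if the stable and unstable manifolds of a hyperbolic periodic point cross topologically, whatever their order of contact \cite{BW}.
\item A $C^2$ diffeomorphism of a compact surface with positive topological entropy has a transverse homoclinic orbit, and hence a Smale horseshoe \cite{Katok}.
\item An analytic diffeomorphism of a connected surface with a transverse homoclinic orbit has no nonconstant analytic invariant \cite{Moser}.
\end{itemize}
The first two apply to the return map, and so to the flow. By the third, an analytic integral is constant on each level in an open interval of $R$. Its differential is then parallel to $d\mathcal H$ on an open set, and by analyticity everywhere. This proves (b).

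\section{Chaotic Hall motion}

The electric field enters \eqref{red} only through $D$, as the Rashba field $2\alpha v_H$ of the drift. This coupling is known from the quantum problem \cite{Polyakov}. Integrating \eqref{orig}, with $t$ again the physical time, we find
\begin{equation}\label{drift}
x+iy={\rm const}+v_Ht+\frac{W(t)}{2\alpha}.
\end{equation}
In the drifting frame the trajectory is thus a scaled copy of the curve $W(t)$, and the horseshoes found above appear directly in real space. Since $W$ is bounded, every trajectory, regular or chaotic, drifts with exactly the velocity $v_H$ and never diffuses away from the drift line.

By \eqref{par}, the criterion says that chaotic trajectories are absent if and only if
\begin{equation}\label{cancel}
\Delta_x=0\qquad\text{and}\qquad\Delta_y=2\alpha E/\omega_c .
\end{equation}
In particular, an arbitrarily weak electric field produces chaos without any Zeeman splitting. Conversely, the electric field can remove the chaos caused by a Zeeman field parallel to it, at all energies at once. Neither a large $\Delta_z$ nor a large in-plane field eliminates chaos. The regularization in strong fields described in Ref.~\cite{KSS} concerns a given initial velocity, and chaotic orbits still exist at higher energies.

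\section{Possible experimental implications}

In physical units, $g=2m\alpha^2/\hbar^3\omega_c$, and the cancellation \eqref{cancel} requires $|\Delta_y|=2m|\alpha v_H|/\hbar$. The GaAs parameters quoted in Ref.~\cite{KSS} give $g\approx1$ at $B=0.1$~T. The condition $g>1/4$, under which all high levels contain horseshoes, then holds up to about $0.4$~T. A splitting $\Delta_y/\hbar=10^{11}\ {\rm s}^{-1}$ is compensated by a drift of about $6\times10^5$~cm/s. Tuning the electric field through this value would take the semiclassical dynamics through its integrable point.

The layers used in our proof are very thin. Their width is of order $h$, with $\ln(1/h)\simeq\frac12R\ln R$, so they would be hard to resolve directly. We have not estimated $R_0$ or the phase volume of the chaotic orbits, and we do not certify the individual trajectories simulated in Ref.~\cite{KSS}. All statements concern the semiclassical equations \eqref{orig}.

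\section{Conclusions}

We have determined exactly when cyclotron and Hall motion with Rashba coupling admits chaos. The answer depends on the single quantity $D$, the in-plane Zeeman field in the drifting frame. For $D=0$ the system is integrable. For every $D\ne0$ it has horseshoes at arbitrarily high energies and no additional analytic integral. This turns the numerical evidence of Ref.~\cite{KSS} into a necessary and sufficient condition, and it removes the weak-drive restriction of the Melnikov results for the equivalent optical model \cite{HKS,HK}.

The mechanism is the nonadiabatic spin flip at the complex turning point, combined with the dependence of the precession phase on the spin projection that the anomalous velocity produces. The first supplies the kick and the second the twist of the map \eqref{limit}. Whether the chaotic orbits occupy a positive phase volume remains open.

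\end{document}
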